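# A Short Proof of the Finiteness Theorem for Elliptic Calabi-Yau Threefolds

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

We work over $\mathbf C$. Following Gross [13], we call a threefold *Calabi-Yau* if it is birational to a projective threefold $Y$ with $\mathbf Q$-factorial terminal singularities, $K_Y\sim 0$ and $h^1(\mathcal O_Y)=h^2(\mathcal O_Y)=0$. An *elliptic fibration* is a projective morphism with connected fibres whose generic fibre is a smooth curve of genus one. It need not have a section.

Projective elliptic K3 surfaces form infinitely many algebraic families. Gross showed that, up to birational equivalence, the situation in dimension three is different. This paper gives a short proof of his result.

**Theorem 0.1** (Gross). *There are finitely many diagrams of quasi-projective varieties*
$$\mathcal X_i\xrightarrow{\ f_i\ }\mathcal S_i\xrightarrow{\ g_i\ }\mathcal T_i$$
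*with the following properties.*

1) *The morphism $g_i$ is smooth and proper, and its fibres are rational surfaces.*
2) *The morphism $g_if_i$ is smooth and proper, and its fibres are Calabi-Yau threefolds.*
3) *The morphism $f_i$ is proper, with generic fibre a smooth curve of genus one.*
4) *Let $X\to S$ be an elliptic fibration with $X$ Calabi-Yau and $S$ rational. Then for some $i$ and some $t\in\mathcal T_i$ there are birational maps $X\dashrightarrow(\mathcal X_i)_t$ and $S\dashrightarrow(\mathcal S_i)_t$ which commute with the fibrations.*

The proof in [13] constructs equidimensional minimal models and classifies their bases. It then uses the Ogg-Shafarevich theory of [6] and the obstruction theory for multiple fibres of [14] to show that certain Tate-Shafarevich groups are finite, and it studies these groups in families. Filipazzi [8] and Filipazzi, Hacon and Svaldi [9] build on that work; the latter obtain boundedness up to isomorphism. Engel, Filipazzi, Greer, Mauri and Svaldi [7] treat abelian fibrations of irreducible Calabi-Yau varieties in all dimensions, by means of a considerably extended Tate-Shafarevich theory.

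We keep Gross's plan, which is to bound the base and the jacobian first and the torsors afterwards, but we use no result from these papers. The first step is the following.

**Theorem 0.2.** *Every elliptic fibration of a Calabi-Yau threefold over a rational surface is birationally equivalent to a fibration $X\to S$ such that*

1) *$S$ is a projective surface of degree at most $4137$ with only Du Val singularities;*
2) *there is no multiple fibre over the generic point of any curve of $S$;*
3) *the jacobian is given by $y^2=x^3+ax+b$, with $a\in H^0(S,\omega_S^{-4})$ and $b\in H^0(S,\omega_S^{-6})$.*

Apart from the explicit degree, this is contained in [13], which builds on Grassi [11] and Oguiso [19]. Our proof needs only Kodaira's results in codimension one and intersection theory on surfaces. The estimate behind the degree bound is adapted from Birkar and Lee [3].

The second step is the main simplification. A torsor without multiple fibres is described by a cocycle of a fundamental group, and so by a solution in $\mathbf Q/\mathbf Z$ of a system of linear equations with integer coefficients. Every such solution is the sum of a rational solution and an $n$-torsion solution, where $n$ depends only on the system. Since $h^2(\mathcal O_Y)=0$, rational solutions give trivial torsors. (This is the point that fails for K3 surfaces.) The system is a topological invariant, so only finitely many systems occur. Hence the torsors have bounded order, and they come from finite covering spaces, which are easy to put into families. We never need to examine a fibre over a singular point of the base or of the discriminant.

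This step also has antecedents. The role of $h^2(\mathcal O)=0$, and the topological nature of the finite part of the Tate-Shafarevich group, appear in [6], [13] and [7]. For the relation between sections and parabolic cohomology over a curve, see Cox and Zucker [4]. Restriction to a general curve of the base is used in [12] to bound Mordell-Weil ranks.

Minimal model theory for threefolds is used only in the last paragraph of §4, to see that a deformation of a Calabi-Yau threefold is again Calabi-Yau.

## §1. Generalities on Elliptic Fibrations.

In §§1 and 2 we fix an elliptic fibration of a Calabi-Yau threefold over a rational surface. Let $k$ be the function field of the base, $X_k$ the generic fibre, and $E_k$ its jacobian. Let $Y$ be as in the introduction, and let $\omega$ generate $H^0(Y,K_Y)$. The form $\omega$ vanishes along no divisor of $Y$, and it is regular on every smooth variety birational to $Y$. A *model* of $k$ is a normal projective surface with function field $k$. Curves on a model are understood to be irreducible.

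Choose an equation $y^2=x^3+a_0x+b_0$ for $E_k$. The differential $dx/y$ is invariant under translation, so it induces a regular differential $\eta$ on the torsor $X_k$. We have $\omega=\theta\wedge\eta$ for a unique rational $2$-form $\theta$ on the base. Put
$$a=a_0\theta^{-4},\qquad b=b_0\theta^{-6}.$$
A change of equation replaces $(a_0,b_0,\theta)$ by $(u^4a_0,u^6b_0,u\theta)$ with $u\in k^*$. So on any model $S$, the rational sections $a$ of $\omega_S^{-4}$ and $b$ of $\omega_S^{-6}$ do not depend on the equation.

Let $\Gamma\subset S$ be a curve and $R$ the strict henselization of $\mathcal O_{S,\Gamma}$. Let $Z$ be the minimal regular model of $X_k$ over $R$. Write its special fibre as $m\Phi$, where $m=m(\Gamma)$ is the multiplicity of the fibre. Choose the equation to be minimal at $\Gamma$. This means that
$$e=\min\left(\tfrac14\operatorname{ord}_\Gamma a_0,\ \tfrac16\operatorname{ord}_\Gamma b_0\right)$$
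lies in $[0,1)$, and therefore in $[0,5/6]$. We use three facts from Kodaira's classification of fibres and his canonical bundle formula. (See [2, Chapter V], and [18] for the theory over a discrete valuation ring.)

- **(K1)** If $m=1$, then $Z$ has a section over $R$.
- **(K2)** If $m>1$, then $E_k$ has good or multiplicative reduction, so $e=0$.
- **(K3)** The divisor of $\eta$, as a section of $\omega_{Z/R}$, is $(m-1)\Phi$.

**Definition 1.1.** *Put $\nu(\Gamma)=\min\left(\frac14\operatorname{ord}_\Gamma a,\frac16\operatorname{ord}_\Gamma b\right)$. The curve $\Gamma$ is* bad *if $\nu(\Gamma)<0$ or $m(\Gamma)>1$.*

These notions depend only on the valuation of $k$ given by $\Gamma$. Each model has finitely many bad curves.

**Lemma 1.2.** *Let $X$ be a smooth projective threefold with a morphism to a model $S$ and generic fibre $X_k$. Every curve $\Gamma\subset S$ has $\nu(\Gamma)\le 5/6$. If $\Gamma$ is bad, then $\nu(\Gamma)\le0$, and $\omega$ vanishes along every prime divisor of $X$ with image $\Gamma$.*

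Proof: Take an equation minimal at $\Gamma$ and put $\ell=\operatorname{ord}_\Gamma\theta$, so that $\nu(\Gamma)=e-\ell$. By (K3), the divisor of $\omega$ on $Z$ is $(\ell m+m-1)\Phi$. Since $\omega$ is regular, the integer $\ell$ is non-negative. Hence $\nu(\Gamma)\le 5/6$.

If $\Gamma$ is bad, then $\ell\ge1$ or $m>1$. In either case $\nu(\Gamma)\le0$, using (K2) in the second, and $\ell m+m-1>0$. So $\omega$ vanishes on the whole special fibre of $Z$. The same then holds on $X\times_S\operatorname{Spec}R$, which is a blow-up of $Z$. $\bullet$

Finally, on any model $S$ with Du Val singularities, put $B=\frac1{12}\operatorname{div}(a^3+\lambda b^2)$ for general $\lambda\in\mathbf C$. By Bertini's theorem,
$$K_S+B\equiv0,\qquad B=\sum_\Gamma\nu(\Gamma)\Gamma+\tfrac1{12}M,\tag{1.1}$$
where $M$ is reduced, possibly zero, and no component of $M$ is bad or has $\nu\neq0$.

## §2. Proof of Theorem 0.2.

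**Lemma 2.1.** *There is a smooth model of $k$ on which the bad curves have negative definite intersection matrix.*

Proof: Start with any smooth model $S$. The map $Y\dashrightarrow S$ sends only finitely many prime divisors to points. By Zariski's lemma [16, Lemma 2.45], after finitely many blow-ups of $S$ it sends none to a point. Let $N\subset S$ be the union of the bad curves, and choose a resolution $p:X\to Y$ on which the fibration is a morphism $f:X\to S$.

Each component of the divisor $f^{-1}(N)$ either maps to a point of $S$ or, by Lemma 1.2, lies in the zero locus of $\omega$. In both cases it is $p$-exceptional. Thus $p(f^{-1}(N))$ has dimension at most one.

Let $W\subset X$ be the preimage of a general hyperplane section of $Y$. It is a smooth surface, $p|_W$ is birational onto its image, and $p$ contracts $W\cap f^{-1}(N)$ to finitely many points. The map $h=f|_W$ is surjective, since $W$ meets the general fibre of $f$. If $D\ne0$ is a divisor supported on $N$, then $h^*D$ is a non-zero divisor contracted by $p|_W$. Hence
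$$(\deg h)\,D^2=(h^*D)^2<0.\qquad\bullet$$

**Lemma 2.2.** *There is a model of $k$ with only Du Val singularities and no bad curves.*

Proof: Take $S$ as in Lemma 2.1. Contracting a bad $(-1)$-curve preserves the conclusion of that lemma, so we may assume there is no such curve. By adjunction, $K_S\cdot\Gamma\ge0$ for every bad curve $\Gamma$.

By Lemma 1.2 and (1.1), we can write $B=B'-D$, where $B'\geq0$ has no bad component and $D\ge0$ has only bad components. For every bad curve $\Gamma$,
$$D\cdot\Gamma=K_S\cdot\Gamma+B'\cdot\Gamma,$$
and both terms on the right are non-negative. So $D^2\ge0$, which forces $D=0$. The same equation now gives $K_S\cdot\Gamma=0$.

The bad curves therefore form a negative definite configuration of $(-2)$-curves. By [1], they can be contracted to Du Val points of a projective surface. $\bullet$

*Proof of Theorem 0.2:* Run the minimal model program on the surface of Lemma 2.2. Its steps contract curves and preserve Du Val singularities [16, 3.7 and 3.43]. The surface is rational, so we arrive at a model $S$ of one of two kinds:

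- $-K_S$ is ample. In this case put $F=0$.
- There is a ruling $S\to\mathbf P^1$ for which $-K_S$ is relatively ample. In this case let $F$ be a general fibre, so that $K_S\cdot F=-2$.

There are no bad curves on $S$. This gives 2). It also shows that $a$ and $b$ have no poles, which gives 3). Moreover, $B$ is effective with coefficients at most $5/6$.

We claim that $-K_S+10F$ is nef. Let $\Gamma$ be a curve with $K_S\cdot\Gamma>0$. Then $S$ is of the second kind and $F\cdot\Gamma\ge1$. Since $B\cdot\Gamma<0$, we have $\Gamma^2<0$. Adjunction on the minimal resolution gives $(K_S+\Gamma)\cdot\Gamma\ge-2$. Hence
$$K_S\cdot\Gamma=-B\cdot\Gamma\le-\tfrac56\Gamma^2\le\tfrac56(K_S\cdot\Gamma+2).$$
So $K_S\cdot\Gamma\le10$, which proves the claim.

Since $-K_S+cF$ is ample for large $c$, it is ample for all $c>10$. In particular the Cartier divisors
$$H=-K_S+11F,\qquad A=K_S+3H=-2K_S+33F$$
are ample.

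Apply Reider's theorem [20] to the pull-back of $3H$ to the minimal resolution, which is nef with square at least $9$. A base point of $|A|$ would give an effective divisor $D$ with $(3H\cdot D,D^2)$ equal to $(1,0)$ or $(0,-1)$. The first is impossible. In the second case $D$ would be a sum of $(-2)$-curves, and $D^2$ would be even. So $|A|$ is free.

By Kawamata-Viehweg vanishing, $H^1(K_S+2A)=H^2(K_S+A)=0$. Thus $K_S+3A$ is $0$-regular with respect to $A$, and so $K_S+4A$ is very ample [17, Example 1.8.22]. Since $K_S^2\le9$, its degree is
$$(-7K_S+132F)^2\le49\cdot9+3696=4137.\qquad\bullet$$

## §3. Torsors and Parabolic Cohomology.

Let $U$ be a smooth connected quasi-projective surface with function field $k$. Let $q:E\to U$ be a smooth family of elliptic curves with a zero section, and let $C\subset U$ be a smooth connected curve. Put $G=\pi_1(U)$, and let $V\cong\mathbf Z^2$ be the first homology of a fibre, regarded as a $G$-module or a local system. Let $\gamma_1,\dots,\gamma_r\in G$ be loops around the punctures of $C$.

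For an abelian group $\Lambda$, write $V_\Lambda=V\otimes\Lambda$. A class $[c]\in H^1(G,V_\Lambda)$ is *trivial on* $\gamma\in G$ if $c(\gamma)\in(\gamma-1)V_\Lambda$. It is *parabolic* if it is trivial on every $\gamma_i$. We identify $E[n]$ with $\frac1nV/V\subset V_{\mathbf Q/\mathbf Z}$.

**Lemma 3.1.** *There is an integer $n>0$, depending only on $(G,V,\gamma_1,\dots,\gamma_r)$, with the following property. Every parabolic class in $H^1(G,V_{\mathbf Q/\mathbf Z})$ is the sum of the image of a class in $H^1(G,E[n])$ and the image of a parabolic class in $H^1(G,V_{\mathbf Q})$.*

Proof: Consider tuples $(c,v_1,\dots,v_r)$, where $c:G\to V_\Lambda$ is a cocycle, $v_i\in V_\Lambda$, and $c(\gamma_i)=(\gamma_i-1)v_i$. Fix a finite presentation of $G$, and record $c$ by its values on the generators. The tuples are then the solutions in $\Lambda$ of a finite system of homogeneous linear equations. The coefficients are integers which do not depend on $\Lambda$.

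In Smith normal form the system reads
$$d_1x_1=\dots=d_jx_j=0,$$
with all $d_i>0$ and the other unknowns free. Put $n=d_1\cdots d_j$. Given a solution in $\mathbf Q/\mathbf Z$, its first $j$ coordinates lie in $\frac1n\mathbf Z/\mathbf Z$, and its other coordinates lift to a solution in $\mathbf Q$. $\bullet$

By the Riemann existence theorem, $H^1(G,E[n])$ classifies the étale $E[n]$-torsors over $U$. Each of these induces an $E$-torsor. Passing to the limit over $n$ and taking generic fibres, we get a homomorphism to the Weil-Châtelet group,
$$\tau:H^1(G,V_{\mathbf Q/\mathbf Z})\to H^1(k,E_k).$$

As a family of real tori, $E=V_{\mathbf R}/V$. An algebraic section $s\in E(U)$ lifts to a $V_{\mathbf R}$-valued function $\tilde s$ on the universal cover of $U$. The monodromy of $\tilde s$ defines a class $\delta(s)\in H^1(G,V)$. Now $\tilde s/m$ gives an $m$-th root of $s$. So the image of $\delta(s)/m$ in $H^1(G,V_{\mathbf Q/\mathbf Z})$ is the class of the $E[m]$-torsor of $m$-th roots of $s$. By the Kummer sequence, $\tau$ kills this class.

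**Lemma 3.2.** *Suppose that $\pi_1(C)\to G$ is surjective, and that a smooth projective compactification $J$ of $E$ has $h^2(\mathcal O_J)=0$. Then every parabolic class $\beta\in H^1(G,V_{\mathbf Q})$ equals $\delta(s)/m$ for some $s\in E(U)$ and $m>0$.*

Proof: Inversion on the fibres acts by $-1$ on $R^1q_*\mathbf Q\cong V_{\mathbf Q}$, and by $+1$ on $R^0q_*\mathbf Q$ and $R^2q_*\mathbf Q$. So the Leray spectral sequence identifies $H^1(G,V_{\mathbf Q})$ with the anti-invariant part $H^2(E,\mathbf Q)^-$. The same holds over $C$ and over punctured discs in $C$, compatibly with restriction.

Put $E_C=q^{-1}(C)$, and extend it to a smooth projective surface $\bar E_C$ over the smooth completion of $C$. Since $\beta$ is parabolic, it vanishes over a small punctured disc around each puncture. By Mayer-Vietoris, $\beta|_{E_C}$ extends to $\bar E_C$.

We use two facts from Hodge theory [5, 3.2.17 and 2.3.5]. First, the weight space $W_2H^2$ of a smooth variety is the image of $H^2$ of any smooth compactification. Second, morphisms of mixed Hodge structures are strict for the weight filtration. The restriction map
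$$H^2(E,\mathbf Q)^-\to H^2(E_C,\mathbf Q)^-$$
is such a morphism, and it is injective because $\pi_1(C)\to G$ is surjective. It sends $\beta$ into $W_2$. Hence $\beta$ lies in $W_2$, and so comes from $H^2(J,\mathbf Q)$.

By the Lefschetz $(1,1)$-theorem, a positive multiple $m\beta$ is the class of a divisor on $E$. By Abel's theorem, this divisor is linearly equivalent to the sum of a section $s$, a multiple of the zero section, and a pull-back from $U$. The last two terms are invariant under inversion. So $m\beta$ is the anti-invariant part of the class $[s]$.

It remains to see that this part is $\pm\delta(s)$. Let $(u,v)$ be flat real coordinates on the fibres, given by a local oriented basis of $V$. The closed form $du\wedge dv$ is globally defined. The zero section has an invariant class of degree one on the fibres, so its class is $[du\wedge dv]+q^*\xi$ for some $\xi\in H^2(U,\mathbf R)$. Translating by $s=(s_1,s_2)$ gives
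$$[s]=[(du-ds_1)\wedge(dv-ds_2)]+q^*\xi.$$
The anti-invariant part is represented by $ds_2\wedge du-ds_1\wedge dv$. Under $R^1q_*\mathbf R\cong V_{\mathbf R}$ this is, up to sign, the $V_{\mathbf R}$-valued form $d\tilde s$, whose periods are $\delta(s)$. We replace $s$ by $-s$ if necessary. $\bullet$

**Proposition 3.3.** *Let $X\to S$, $a$ and $b$ be as in Theorem 0.2. Let $U$ be the set of smooth points of $S$ where $4a^3+27b^2\ne0$, and let $E\to U$ be given by $y^2=x^3+ax+b$. Let $C=U\cap\Pi$ for a general hyperplane $\Pi$, and let $n$ be as in Lemma 3.1. Then $X_k$ is the generic fibre of the $E$-torsor induced by a class in $H^1(U,E[n])$.*

Proof: The group $H^1(k,E_k)$ is torsion, so the class of $X_k$ comes from $H^1(k,E_k[m])$ for some $m$. It is therefore induced by a class $\alpha\in H^1(\pi_1(U'),V_{\mathbf Q/\mathbf Z})$ for some dense open set $U'\subset U$.

We first show that $\alpha$ is trivial on a meridian of every curve $\Gamma\subset S-U'$. Take a disc with coordinate $z$, transverse to $\Gamma$ at a general point. By Theorem 0.2, 2) and (K1), the restriction of the torsor to the disc has a point over $\mathbf C((z))$. By the Kummer sequence, the restriction of $\alpha$ then comes from
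$$E(\mathbf C((z)))\otimes\mathbf Q/\mathbf Z.$$
This group is zero, because $E(\mathbf C((z)))$ has a divisible subgroup of finite index. Indeed, the points with non-singular reduction have finite index, and they form an extension of $\mathbf C$, $\mathbf C^*$ or an elliptic curve by the divisible group $z\mathbf C[[z]]$ (see [21, VII.2 and VII.6]).

The kernel of the surjection $\pi_1(U')\to G$ is generated by the conjugates of the meridians of the curves in $U-U'$. These elements act trivially on $V$, so a cocycle representing $\alpha$ vanishes on them. Hence $\alpha$ descends to $G$. A general hyperplane meets $S-U$ transversally at general points of its curves, so each $\gamma_i$ is a meridian. Thus $\alpha$ is parabolic.

Next we check the hypotheses of Lemma 3.2. By the Bertini-Lefschetz theorem [10, Theorem 1.1], $C$ is connected and $\pi_1(C)\to G$ is surjective. To compare holomorphic forms we use multiplication on the fibres, as in [7]. A divisor $D$ of degree $d>0$ on $X_k$ gives a finite map $X_k\to E_k$, $x\mapsto[dx-D]$. So $Y$ rationally dominates $J$. Holomorphic $2$-forms on $J$ pull back injectively to a resolution of $Y$, and $Y$ has rational singularities. Hence $h^2(\mathcal O_J)\le h^2(\mathcal O_Y)=0$.

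Now decompose $\alpha$ by Lemma 3.1. By Lemma 3.2, $\tau$ kills the summand coming from $H^1(G,V_{\mathbf Q})$. The other summand comes from $H^1(G,E[n])$ and induces $X_k$. $\bullet$

## §4. Proof of the Main Theorem.

**Lemma 4.1.** *Let $\mathcal U\to T$ be a smooth morphism of smooth connected varieties which is a topological fibre bundle with connected fibres. Let $\mathcal M$ be a local system of finite abelian groups on $\mathcal U$. After a base change by a smooth connected variety dominating $T$, the restriction*
$$H^1(\mathcal U,\mathcal M)\to H^1(\mathcal U_t,\mathcal M)$$
*is surjective for every $t\in T$.*

Proof: After the base change $\mathcal U\to T$ there is a section. Then $\pi_1(\mathcal U)=G\rtimes\pi_1(T)$, where $G$ is the fundamental group of one fibre. Let $M$ be the stalk of $\mathcal M$ at the base point.

There are finitely many cocycles $c:G\to M$, and $\pi_1(T)$ permutes them. After a finite étale cover of $T$ it fixes them all, which means that $c(\sigma g\sigma^{-1})=\sigma c(g)$ for $\sigma\in\pi_1(T)$ and $g\in G$. Then $g\sigma\mapsto c(g)$ is a cocycle on $\pi_1(\mathcal U)$ extending $c$.

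This proves surjectivity for one $t$. It follows for all $t$, since the groups $H^1(\mathcal U_t,\mathcal M)$ form a local system on $T$. $\bullet$

*Proof of Theorem 0.1:* The surfaces of Theorem 0.2 are integral and of bounded degree. So they lie in one projective space and have finitely many Hilbert polynomials. Consider the quadruples $(S,a,b,\Pi)$ in which

- $S$ is an integral Gorenstein surface with one of these Hilbert polynomials;
- $a\in H^0(\omega_S^{-4})$ and $b\in H^0(\omega_S^{-6})$, with $4a^3+27b^2\ne0$;
- $\Pi$ is a hyperplane.

They are parametrized by a scheme $P$ of finite type. To construct it, stratify the relevant open part of the Hilbert scheme so that the two spaces of sections form vector bundles compatible with base change. For each fibration $X\to S$ in 4), choose a point $t(X)\in P$ given by Theorem 0.2 and Proposition 3.3.

Let $T\subset P$ be an irreducible closed subset. By Noetherian induction, it suffices to find finitely many families accounting for those $X$ with $t(X)$ in some dense open subset of $T$. We may therefore shrink $T$, or replace it by a variety dominating it. In particular we take $T$ smooth and quasi-projective.

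Let $\mathcal S\to T$ be the family of surfaces. Let $\mathcal U\subset\mathcal S$ be the open set where $\mathcal S\to T$ is smooth and $4a^3+27b^2\neq0$. Let $\mathcal E\to\mathcal U$ be the Weierstrass family, and $\mathcal C\subset\mathcal U$ the family of hyperplane sections.

Choose a Whitney stratification of $\mathcal S$ in which $\mathcal U$ and $\mathcal C$ are unions of strata, and shrink $T$ so that every stratum is submersive over it. By Thom's isotopy lemma [23], the pair $(\mathcal U,\mathcal C)$ is then topologically locally trivial over $T$. So the group $G$, the module $V$ and the conjugacy classes of the $\gamma_i^{\pm1}$ are the same, up to isomorphism, at all points $t(X)\in T$. Hence one integer $n$ serves in Proposition 3.3 for all these $X$.

Apply Lemma 4.1 to $\mathcal E[n]$. Each element of the finite group $H^1(\mathcal U,\mathcal E[n])$ is a finite étale $\mathcal E[n]$-torsor $\mathcal Q\to\mathcal U$. It defines a smooth projective family of genus one curves
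$$\mathcal X^\circ=(\mathcal E\times_{\mathcal U}\mathcal Q)/\mathcal E[n]\longrightarrow\mathcal U.$$
By Proposition 3.3 and Lemma 4.1, if $t\in T$ lies over $t(X)$, then $X\to S$ is birationally equivalent to $\mathcal X^\circ_t\to\mathcal U_t$ for one of these finitely many families.

Choose a projective resolution $\mathcal S'\to\mathcal S$ which is an isomorphism over $\mathcal U$. Extend each $\mathcal X^\circ\to\mathcal U$ to a projective morphism $\mathcal X\to\mathcal S'$ with $\mathcal X$ smooth and irreducible. Shrink $T$ so that $\mathcal X$ and $\mathcal S'$ are smooth over $T$, and so that $\mathcal X^\circ$ and $\mathcal U$ are dense in every fibre. The induction now yields finitely many diagrams which satisfy 3), 4), and the smoothness and properness in 1) and 2).

Finally, discard every diagram which contains no elliptic Calabi-Yau threefold with rational base. Hodge numbers and plurigenera [22] are constant in a smooth projective family. In a remaining diagram, every surface therefore has $h^1(\mathcal O)=P_2=0$, and is rational by Castelnuovo's criterion. Every threefold has $h^1(\mathcal O)=h^2(\mathcal O)=0$ and all plurigenera equal to $1$. By the existence of minimal models and abundance for threefolds [15], it has a $\mathbf Q$-factorial terminal model with torsion canonical class. This class is trivial because $P_1=1$, so the threefold is Calabi-Yau. This proves 1) and 2). $\bullet$
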